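\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title{A mean value proof of the strong Gaussian product inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the strong three dimensional Gaussian product
inequality of Herry, Malicet and Poly, equality case included. It consists in
applying $1+t\le e^{t}$ to one exact identity, which comes from the mean value
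property on the unit disc. The same proof covers every dimension and all
positive exponents, and so recovers the recent theorem of Ouimet and Greaves.
\end{abstract}

\section{Introduction and main result}

This note gives a new proof of the following result of Herry, Malicet and Poly
\cite{HMP}.

\begin{theorem}\label{t:three}
Let $p_1,p_2,p_3$ be even positive integers. Every centered real Gaussian
vector $(X_1,X_2,X_3)$ with non-zero variances satisfies
\[
  \E\bigl[X_1^{p_1}X_2^{p_2}X_3^{p_3}\bigr]
  \ge \E\bigl[X_1^{p_1}\bigr]\,\E\bigl[X_2^{p_2}\bigr]\,\E\bigl[X_3^{p_3}\bigr],
\]
and the two sides agree exactly when $X_1,X_2,X_3$ are independent.
\end{theorem}

Neither the dimension nor the parity of the exponents plays a role in our
argument. We therefore prove directly the general statement, which is due to
Ouimet and Greaves \cite{OG}.

\begin{theorem}\label{t:all}
Let $n\ge1$ and $p_1,\dots,p_n>0$. Every centered real Gaussian vector
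$(X_1,\dots,X_n)$ with non-zero variances satisfies
\begin{equation}\label{e:gpi}
  \E\Bigl[\prod_{j=1}^n|X_j|^{p_j}\Bigr]
  \ge\prod_{j=1}^n\E\bigl[|X_j|^{p_j}\bigr],
\end{equation}
and the two sides agree exactly when $X_1,\dots,X_n$ are independent.
\end{theorem}

The covariance matrix may be singular. Zero exponents and zero variances are
excluded only because of the equality case: a coordinate with exponent zero can
be dropped from \eqref{e:gpi}, and a null coordinate with a positive exponent
makes both sides vanish.

Inequality \eqref{e:gpi} was conjectured in \cite{Fre} for equal even
exponents, and in \cite{LW} in general. Early results include the exponents
$(2,\dots,2)$ in \cite{Fre} and, for even $p$ and $q$, the triples $(p,p,p)$ in
\cite{LHS} and $(2,p,q)$ in \cite{RS}. We know of three earlier arguments that
reach all even triples.
\begin{enumerate}[(a)]
\item \cite{HMP} proceeds by induction on the exponents, starting from
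  dimension two. At each step the product moment is minimized over the
  $3\times3$ correlation matrices, and three possible locations of the
  minimizer are examined, one of them through Lagrange multipliers.
\item \cite{OG} shows that $x\mapsto x-\Sigma\,(c_j/x_j)_j$, where $\Sigma$ is
  the covariance matrix, maps each orthant diffeomorphically onto $\R^n$. An
  orthogonal matrix of size $2^n$, built from principal minors, yields
  identities for the Jacobians of the inverse branches. A change of variables,
  Jensen's inequality and an integration in $c$ then give \eqref{e:gpi}.
  Singular matrices require an approximation and their own equality argument.
\item \cite{MO2} follows the scheme of \cite{OG} for a wider class of
  functions, and derives the Jacobian identities from a dimension theorem of
  Orlik and Terao on hyperplane arrangements.
\end{enumerate}

The proof below has no minimization, no induction on the exponents, no nonlinear
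change of variables and no determinant. It rests on Euler's Gamma integral, the
Gaussian characteristic function and the mean value property of holomorphic
functions. For Theorem~\ref{t:three}, the latter is only applied to rational
functions. The inequality and its equality case are read off the same formula,
\eqref{e:identity}.

\begin{remark}
Two ideas are borrowed, although no result of the cited papers is assumed.

The comparison of $u\cdot\Sigma u$ with $|u|^2$ by convexity of the exponential,
and the integration against power weights, come from \cite{OG}. In fact,
\eqref{e:identity} could also be obtained by integrating the identities of
\cite{OG} or \cite[Section~4]{MO2}, which have antecedents in \cite{AF,MO1}.
Our contribution is its direct proof, which bypasses the machinery in (b)
and (c).

Averaging over a common rotation of a Gaussian vector $X$ and an independent
copy $Y$ is the device by which Pillai and Meng \cite{PM} show that convex
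combinations of the ratios $Y_j/X_j$ are Cauchy distributed. The first formula
of Lemma~\ref{l:mean} is a variant of their theorem. The additional observation
here is that the same average annihilates the cross terms, which is the second
formula.
\end{remark}

\section{Proof of the main result}

Let $X=(X_1,\dots,X_n)$ and $p_1,\dots,p_n$ be as in Theorem~\ref{t:all}, and
write $\sigma_{jk}=\E[X_jX_k]$. After rescaling the coordinates, we may assume
that $\sigma_{jj}=1$. On $\R^n$, define
\[
  h(x)=\prod_{j=1}^n|x_j|^{p_j},\qquad
  b(u)=\sum_{j<k}\sigma_{jk}u_ju_k,\qquad
  \nu(du)=\prod_{j=1}^n\frac{|u_j|^{p_j-1}}{\Gamma(p_j)}\,du_j .
\]
Almost surely no $X_j$ vanishes, and we denote by $O(X)$ the open orthant that
contains $X$. The plan is to show that a suitable weighted expectation of $h(X)$
does not depend on the correlations, while the weight is largest when $b=0$.

Let $Y$ be an independent copy of $X$, so that
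\begin{equation}\label{e:fourier}
  \E\bigl[e^{iu\cdot Y}\bigr]=e^{-b(u)}e^{-|u|^2/2},\qquad u\in\R^n.
\end{equation}
For $0<\eps<1$, set
\[
  L_j=\eps X_j-iY_j,\qquad K=\prod_{j=1}^n\Bigl(\frac{X_j}{L_j}\Bigr)^{p_j}.
\]
Here $\re(X_j/L_j)=\eps X_j^2/|L_j|^2\ge0$, and we use principal powers, with
$0^p=0$.

\begin{lemma}\label{l:mean}
We have $\E[K]=(1+\eps)^{-(p_1+\dots+p_n)}$. Moreover, $\E[K/(L_jL_k)]=0$
whenever $|\sigma_{jk}|<1$.
\end{lemma}

\begin{proof}
Put $Z=X+iY$. Since $|L_j|\ge\eps|Z_j|\ge\eps|X_j|$, the variable $K$ is
bounded. If $|\sigma_{jk}|<1$, then $K/(L_jL_k)$ is integrable, because
$(Z_j,Z_k)$ has a Gaussian density on $\C^2$ and $1/|z|$ is locally integrable
on $\C$.

Fix a value of $Z$ with non-zero coordinates. For $|w|\le1$, let
\[
  \ell_j(w)=(1+\eps)\overline{Z_j}-(1-\eps)wZ_j,\qquad
  f_j(w)=\frac{\overline{Z_j}+wZ_j}{\ell_j(w)}.
\]
Note that $\ell_j$ has no zero in the closed disc. We have
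$2X_j=\overline{Z_j}+Z_j$ and $2L_j=\ell_j(1)$. Hence, replacing $Z$ by
$e^{i\theta}Z$ turns
\begin{equation}\label{e:rotation}
  \frac{X_j}{L_j}\ \text{ into }\ f_j(w)
  \qquad\text{and}\qquad
  \frac1{L_jL_k}\ \text{ into }\ \frac{4w}{\ell_j(w)\ell_k(w)},
  \qquad\text{where } w=e^{2i\theta}.
\end{equation}
The function $F=\prod_jf_j^{p_j}$ is continuous on the closed disc and
holomorphic inside. This is clear for integer exponents. In general,
$\re f_j\ge0$ on the circle by \eqref{e:rotation} and $f_j(0)=1/(1+\eps)$, so
$\re f_j>0$ inside by the minimum principle.

The vectors $e^{i\theta}Z$ and $Z$ have the same law, as one sees by comparing
the covariances of their real and imaginary parts. Averaging over
$\theta\in[0,2\pi]$, we find that $\E[K]$ and $\E[K/(L_jL_k)]$ are the
expectations of the means, over the unit circle, of
\[
  F(w)\qquad\text{and}\qquad\frac{4wF(w)}{\ell_j(w)\ell_k(w)}.
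\]
These means are the values at $w=0$, namely $(1+\eps)^{-(p_1+\dots+p_n)}$
and $0$.
\end{proof}

Writing $K$ as a Gamma integral converts the lemma into the announced identity.

\begin{proposition}\label{p:identity}
If $|\sigma_{jk}|<1$ for all $j\ne k$, then
\begin{equation}\label{e:identity}
  \E\Bigl[h(X)\int_{O(X)}\bigl(1+b(u)\bigr)e^{-b(u)}\,
  e^{-|u|^2/2}\,\nu(du)\Bigr]=1 .
\end{equation}
\end{proposition}

\begin{proof}
Recall that $\int_0^\infty t^{p-1}e^{-at}\,dt=\Gamma(p)a^{-p}$ for $p>0$ and
$\re a>0$. We use this in each coordinate with $a=\operatorname{sgn}(X_j)L_j$,
whose real part is $\eps|X_j|$, and obtain
\[
  h(X)\int_{O(X)}e^{-\eps u\cdot X+iu\cdot Y}\,\nu(du)=K .
\]
By the same formula, an extra factor $u_j$ multiplies the $j$-th one dimensional
integral by $p_j/L_j$. Therefore
\[
  h(X)\int_{O(X)}\bigl(1+b(u)\bigr)e^{-\eps u\cdot X+iu\cdot Y}\,\nu(du)
  =K+\sum_{j<k}\sigma_{jk}\,p_jp_k\,\frac{K}{L_jL_k}.
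\]
Take expectations, using Lemma~\ref{l:mean} on the right. On the left, integrate
first in $Y$ by \eqref{e:fourier}; for fixed $X$, Fubini's theorem applies since
$u\cdot X=\sum_j|u_j||X_j|$ on $O(X)$. This gives
\[
  \E\Bigl[h(X)\int_{O(X)}\bigl(1+b(u)\bigr)e^{-b(u)}\,e^{-|u|^2/2}\,
  e^{-\eps u\cdot X}\,\nu(du)\Bigr]=(1+\eps)^{-(p_1+\dots+p_n)} .
\]
As $\eps\downarrow0$, the factor $e^{-\eps u\cdot X}$ increases to $1$. Since
$(1+t)e^{-t}\le1$ on $\R$, the positive part of the whole integrand is at most
$h(X)e^{-|u|^2/2}$, which is $\mathbb{P}\otimes\nu$-integrable. Monotone
convergence, applied separately to the positive and negative parts, yields
\eqref{e:identity}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:three} and~\ref{t:all}]
Independent coordinates give equality in \eqref{e:gpi}. We assume that they are
not independent, that is, that $b$ is not the zero polynomial, and we prove
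strict inequality.

\paragraph{Case 1.}
Suppose that $|\sigma_{jk}|<1$ for all $j\ne k$. The integral
$c=\int_Oe^{-|u|^2/2}\,\nu(du)\in(0,\infty)$ is the same for all orthants $O$.
For almost every $u$ we have $b(u)\ne0$, and so $(1+b(u))e^{-b(u)}<1$. Applying
\eqref{e:identity} first to $X$, and then to a vector of independent standard
Gaussian variables, we get
\[
  c\,\E[h(X)]>1=c\prod_{j=1}^n\E\bigl[|X_j|^{p_j}\bigr].
\]

\paragraph{Case 2.}
Suppose that $|\sigma_{jk}|=1$ for some $j\ne k$, so that $|X_j|=|X_k|$ almost
surely. Delete $X_k$ and give $X_j$ the exponent $q=p_j+p_k$. The left side of
\eqref{e:gpi} is unchanged. The right side increases strictly, since
$\E[|X_j|^{p}]<\E[|X_j|^{q}]^{p/q}$ for $0<p<q$ by Jensen's inequality. After
finitely many deletions, the remaining vector either has independent coordinates
or falls under Case~1. It thus satisfies \eqref{e:gpi}, and the inequality for
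the original vector is strict.
\end{proof}

\end{document}
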